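# The classical limit of quantum semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the C\*-algebraic $q$-deformations of semisimple Lie groups converge to the classical groups as $q\to1$, in every type and for every real form. The discrete dual of a $q$-deformed compact group converges to $AN$, and its quantum double to the complex group. The reduced C\*-algebra of De Commer's quantization of a real semisimple group $L$ converges to $C_r^*(L)$, compatibly with the Mackey deformation. We also show that if $L$ has property (T), then so does its quantization for $q$ near $1$.

## 1. Introduction

Let $G=UAN$ be the Iwasawa decomposition of a simply connected complex semisimple Lie group. Let $U_q$ be the $q$-deformation of the compact group $U$, and $G_q$ its quantum double. Drinfeld's quantum duality principle [Dr] predicts that the discrete quantum group $\widehat{U_q}$ tends to $AN$ as $q\to1$, and that $G_q$ tends to $G$.

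Let $L\subset G$ be any real form, with maximal compact subgroup $K=L\cap U$. De Commer [DC] defined a quantization $L_q$ using Letzter's quantum symmetric pairs. Its regular representation, and hence $C_r^*(L_q)$, was constructed in [DD]. The question is whether these objects converge to the groups they are meant to quantize.

**Previous results.**

- The algebras $C(U_q)$ form a continuous field with fibre $C(U)$ at $q=1$ (Neshveyev–Tuset [NT1]).
- For $U=SU(2)$, the convergence $\widehat{U_q}\to AN$ is due to Blanchard [Bl], in dual form, and to De Commer–Floré [DF1]. See also Chapon–Chhaibi [CC]. De Commer–Floré [DF2] treated the function algebra of $GL(N,\mathbb C)$.
- Monk–Voigt [MV] constructed a two-parameter field of reduced group C\*-algebras for complex groups, without the comultiplication. Gaudillot-Estrada [GE1] did the same for $SL(2,\mathbb R)$. Both proofs use an explicit description of the quantum tempered dual. The representation theory of $L_q$ is unknown in general [GE2, §4].
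- Arano [Ar] proved property (T) for higher rank complex quantum groups.

**New results.**

**Theorem A.** *For every $G$, the algebras $c_0(\widehat{U_q})$ $(0<q<1)$ and $C_0(AN)$ $(q=1)$ form a continuous field. So do $C_0(G_q)$ and $C_0(G)$. In both fields the comultiplications and the suitably normalized left Haar weights vary continuously, and at $q=1$ they are those of the classical group.*

**Theorem B.** *For every real form $L$, there is a continuous field of C\*-algebras over $\{(s,t):s\ge0,\ 0\le t\le1\}$ with the following fibres.*

| | $t=0$ | $t>0$ |
|---|---|---|
| $s>0$ | $C(K\backslash U)\rtimes K$ | $C_r^*(L_q)$, where $q=e^{-st}$ |
| $s=0$ | $C^*(K\ltimes\mathfrak l/\mathfrak k)$ | $C_r^*(L)$ |

*It is generated by the explicit sections (5.5).*

In particular, every irreducible tempered representation of $L$ is a limit of irreducible representations of $C_r^*(L_q)$, in the spectrum of the field.

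**Theorem C.** *Suppose that $L$ has property (T). Then there is $q_0<1$ such that $L_q$ has property (T) for $q_0<q<1$. That is, the full C\*-algebra $C^*(L_q)$ contains a projection which, in every representation, projects onto the invariant vectors.*

Theorem C applies, for example, to $SL(n,\mathbb R)$ for $n\ge3$ and to $Sp(n,1)$ for $n\ge2$.

No classification of representations of $L$ or $L_q$ is used. We prove elliptic estimates that are uniform in $q$ and in the representation. By Nelson's theorem, an ultraproduct of representations of the $L_q$ then yields a unitary representation of $L$. For the regular representations, we identify this limit as an induced representation from the amenable group $L\cap AN$.

The number $q_0$ is not effective. We do not extend the K-theory isomorphisms of [MV, GE1].

## 2. Conventions

See [NT2, VY] for the standard facts in this section. Identify $\mathfrak a$ with its dual by an invariant form, and write $\mathfrak u=\{Y\in\mathfrak g:Y^*=-Y\}$. Let $\rho$ be the half-sum of the positive roots. Put $q=e^{-\hbar}$ with $\hbar\ge0$; at $\hbar=0$ all objects are the classical ones.

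In $U_q(\mathfrak g)$, the element $k_\mu$ acts on weight $\beta$ by $q^{(\mu,\beta)}$, and
$$\Delta E_i=E_i\otimes1+k_{\alpha_i}\otimes E_i,\qquad E_i^*=F_ik_{\alpha_i},\qquad S^2=\operatorname{Ad}\varrho,\quad\varrho=k_{-2\rho}.$$

The irreducible unitary module $V_\lambda$ can be realized on a fixed Hilbert space with $E_i,F_i$ analytic in $\hbar\ge0$: orthonormalize a basis of Lusztig's lattice. A *module* is such a family, or one obtained from these by sums, tensor products and conjugates. Intertwiners between modules form analytic vector bundles over $[0,\infty)$.

Let $\mathcal O_\hbar$ be the Hopf \*-algebra of matrix coefficients $u_{\xi,\eta}(y)=\langle\xi,y\eta\rangle$. Let $u_V$ be its unitary corepresentation on $V$, and put $y\rhd a=a_{(1)}a_{(2)}(y)$. The Haar state $h$ is faithful on $C(U_q)$. For vectors in $V_\lambda$,
$$h(u_{\xi,\eta}u_{\xi',\eta'}^*)=\frac{\langle\xi,\xi'\rangle\langle\eta',\varrho\eta\rangle}{\dim_qV_\lambda},\qquad h(u_{\xi',\eta'}^*u_{\xi,\eta})=\frac{\langle\xi,\varrho^{-1}\xi'\rangle\langle\eta',\eta\rangle}{\dim_qV_\lambda}.\tag{2.1}$$

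Let $\mathcal O$ be the algebra of finite combinations of matrix coefficients, with coefficients smooth in $\hbar$. Matrices over $\mathcal O$ have norms continuous in $\hbar$ [NT1, Theorem 1.2]. For $a,b\in\mathcal O$ put $\{a,b\}=[a,b]/i\hbar\in\mathcal O$.

We take the R-matrix with
$$R\Delta=\Delta^{op}R,\quad(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\quad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},\quad R^*=R_{21},$$
whose second leg is upper triangular and whose diagonal part is $q^{(\cdot,\cdot)}$. On fixed modules, $R=1-\hbar r+O(\hbar^2)$, where
$$r=\sum H_i\otimes H_i+2\sum_{\alpha>0}e_\alpha^*\otimes e_\alpha .$$
Here $(H_i)$ is an orthonormal basis of $\mathfrak a$, and $(e_\alpha^*,e_\alpha)=1$.

For $a\in\mathcal O$, let $da$ be the differential at $e\in U$ of $a|_{\hbar=0}$. For $a=a^*$ put
$$Z(a)=i(da\otimes\mathrm{id})(r).$$
This is the unique element of $\mathfrak a+\mathfrak n$ with self-adjoint part $i(da)^\sharp$, where $(da)^\sharp\in\mathfrak u$ is dual to $da$.

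**Lemma 2.1.** *Let $a,b$ be self-adjoint. Then $Z(\{a,b\})=[Z(a),Z(b)]$. At $\hbar=0$, the value of the vector field $\{a,\cdot\}$ at $k\in U$ is*
$$\big(\operatorname{Ad}_kZ(a(k\,\cdot))-Z(a(\cdot\,k))\big)k .$$

*Proof.* Expanding $R_{12}u_{13}u_{23}=u_{23}u_{13}R_{12}$ gives $\{u_{13},u_{23}\}(k)=-i(r-\operatorname{Ad}_kr)(k\otimes k)$. This is the second assertion. Differentiating gives $d\{a,b\}(Y)=i(da\otimes db)(\operatorname{ad}_Yr)$. The first assertion follows by applying $da\otimes db\otimes\mathrm{id}$ to the classical Yang–Baxter equation. ∎

Throughout, $\omega$ is an arbitrary free ultrafilter on $\mathbb N$, and square brackets around a sequence denote its class in an ultraproduct.

## 3. Proof of Theorem A

For a module $W$ put $T_W=(\pi_W\otimes\mathrm{id})(R_{21})$. Its entries act on every $V_\lambda$, and $(\mathrm{id}\otimes\Delta)T_W=T_{W,12}T_{W,13}$.

A *polynomial* $P$ is a noncommutative polynomial in the entries of the $T_W$ and $T_W^*$, with coefficients smooth in $\hbar$. Its *symbol* $P_0$ is the function of $g\in AN$ obtained by setting $\hbar=0$ and $T_W=\pi_W(g)$.

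The element $c_W=(\operatorname{Tr}\otimes\mathrm{id})((\varrho^{-1}\otimes1)T_WT_W^*)$ is central. Evaluation on a highest weight vector gives
$$c_W|_{V_\lambda}=\operatorname{Tr}_W\big(e^{-2\hbar(\lambda+\rho)}\big).\tag{3.1}$$
Hence polynomials are bounded on *bounded regions*, meaning sets of the form $\{(\hbar,\lambda):\hbar|\lambda+\rho|\le C\}$.

Let $V$ be the sum of the fundamental modules, and write $T=T_V$, $u=u_V$, $c=c_V$. Then $c$ is a proper function of $\hbar(\lambda+\rho)$, and $c_0(g)=\operatorname{Tr}_V(gg^*)$ is proper on $AN$. As in [DF2], we use $c$ to localize.

Put $\mathbb W=\bigoplus_\lambda u_{V_\lambda}$. The relation $R\Delta=\Delta^{op}R$ reads
$$\mathbb W_{23}\,(T_{12}u_{13}^*)\,\mathbb W_{23}^*=u_{13}^*T_{12}.\tag{3.2}$$

For dominant $H\in\mathfrak a$, let $\Sigma_H=AN\cap Ue^{-H}U$. This is a $U$-orbit in $AN\cong G/U$. Let $m_H$ be its invariant probability measure. On $\operatorname{End}V_\lambda$ put $\mathrm{tr}_\lambda=\operatorname{Tr}(\varrho\,\cdot)/\dim_qV_\lambda$.

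**Proposition 3.1.** *If $\hbar_n\to0$ and $\hbar_n\lambda_n\to H$, then for every polynomial $P$,*
$$\|P\|_{V_{\lambda_n}}\to\max_{\Sigma_H}|P_0|,\qquad\mathrm{tr}_{\lambda_n}(P)\to\int P_0\,dm_H .$$

*Proof.* Consider the C\*-subalgebra of $\prod_\omega\operatorname{End}V_{\lambda_n}$ generated by the polynomials. Apply the Yang–Baxter equation with one leg in $V_{\lambda_n}$ and the other two in fixed modules. Since $R\to1$ on the latter, this subalgebra is commutative.

A character sends the $T_W$ to matrices $g_W$ compatible with $G$-intertwiners and tensor products. By Tannaka duality these come from some $g\in G$. They are upper triangular with nonnegative diagonal, so $g\in AN$. By (3.1), $gg^*$ is conjugate to $e^{-2H}$. Thus the spectrum is a closed subset of $\Sigma_H$, and $\lim_\omega\mathrm{tr}_{\lambda_n}$ is a probability measure $m$ on it.

By (2.1), $(\mathrm{tr}_\lambda\otimes h)(\mathbb W(x\otimes1)\mathbb W^*)=\mathrm{tr}_\lambda(x)$. So for every polynomial $F$ in the entries of a matrix, (3.2) gives
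$$\mathrm{tr}_\lambda F(TT^*)=(\mathrm{tr}_\lambda\otimes h)\,F\big(u_{13}^*(TT^*)_{12}u_{13}\big).$$
In the limit, $\int F(gg^*)\,dm=\iint F(k^{-1}gg^*k)\,dk\,dm$. Hence $m=m_H$, and the spectrum is all of $\Sigma_H$. ∎

**The field.** A *basic section* is a finite sum $x$ of terms $f(c)P$ with $f\in C_c(\mathbb R)$. Its value $x_0$ at $\hbar=0$ is the corresponding sum of terms $f(c_0)P_0$. Basic sections form a \*-algebra.

Their norms are continuous at $0$, by Proposition 3.1 and compactness. They are continuous elsewhere because locally only finitely many $\lambda$ contribute. The values $x_0$ are dense in $C_0(AN)$ by Stone–Weierstrass. Together with $C_0((0,\infty))\otimes\bigoplus_\lambda\operatorname{End}V_\lambda$, basic sections therefore generate a continuous field. Its fibres are nuclear, so its fibrewise tensor product with any continuous field is continuous [Bl, §3].

**Comultiplication.** Let $x,x'$ be basic. We claim that $\Delta(x)(1\otimes x')$ and $\Delta(x)(x'\otimes1)$ are continuous sections of the tensor square.

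If $V_\nu\subset V_\lambda\otimes V_\mu$, each of $|\lambda|,|\mu|,|\nu|$ is at most the sum of the other two. So both legs of these products are supported in bounded regions. There $\Delta(c)$ is bounded, so $f(\Delta(c))$ is a uniform limit of polynomials in $\Delta(c)$. Since $(\mathrm{id}\otimes\Delta)T_W=T_{W,12}T_{W,13}$, the claim follows, and the value at $0$ is given by the multiplication of $AN$. Away from $0$, continuity for all sections follows from continuity of intertwiners.

**Haar weights.** Normalize the left Haar weight as
$$\phi_\hbar=\hbar^{\dim U}\sum_\lambda(\dim_qV_\lambda)^2\,\mathrm{tr}_\lambda .$$
By the $q$-dimension formula and Proposition 3.1, for basic $x$ these are Riemann sums, and
$$\phi_\hbar(x)\to\int_{\mathfrak a^+}\Big(\int x_0\,dm_H\Big)\prod_{\alpha>0}\frac{\sinh^2(\alpha,H)}{(\alpha,\rho)^2}\,dH.\tag{3.3}$$
This is the invariant measure of $G/U$ in polar coordinates, hence a left Haar measure of $AN$.

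**The double.** We have $C_0(G_q)=c_0(\widehat{U_q})\otimes C(U_q)$, with Haar weight $\phi_\hbar\otimes h$ and comultiplication
$$(\mathrm{id}\otimes\mathrm{flip}\circ\operatorname{Ad}\mathbb W\otimes\mathrm{id})(\Delta\otimes\Delta^{op}).$$
Take the tensor product field, and identify $AN\times U$ with $G$ by $(g,k)\mapsto gk^{-1}$. Put $\mathbf g=T_{12}u_{13}^*$.

The sections $f(c)F(\mathbf g,\mathbf g^*)$ have dense span at $\hbar=0$. By (3.2), $\operatorname{Ad}\mathbb W$ sends them to continuous sections. It is fibrewise isometric and continuous away from $0$, so it preserves the field. Thus the comultiplication is continuous. Equation (3.2) also says that $\mathbf g$ is a corepresentation, so at $0$ we obtain the group law of $G$. The limit of the Haar weights is the product of left Haar measures on $AN$ and $U$, which is a Haar measure of $G$. This proves Theorem A. ∎

We will need a differentiated version. Let $\mathrm{reg}(a)x=(S^{-1}a\otimes\mathrm{id})\Delta(x)$. This is the regular \*-representation of $\mathcal O_\hbar$ on $L^2(\phi_\hbar)$.

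**Lemma 3.2.** *Let $x=f(c)P$ with $f\in C_c^\infty(\mathbb R)$, and let $a=a^*\in\mathcal O$. Then, in $L^2(\phi_\hbar)$,*
$$\frac{\mathrm{reg}(a)-\varepsilon(a)}{i\hbar}\,x=x'+O(\hbar),$$
*where $x'$ is basic and $x_0'(g)=\frac d{dz}\big|_{z=0}\,x_0(e^{-zZ(a)}g)$.*

*Proof.* For a module $W$ put $\gamma=(\pi_W\otimes\mathrm{id})\Delta$ and $\delta(x)=(\gamma(x)-1\otimes x)/\hbar$. Then
$$\delta(xy)=\delta(x)\gamma(y)+(1\otimes x)\delta(y).$$
Since $R=1-\hbar r+O(\hbar^2)$, the map $\delta$ takes polynomials to matrices of polynomials, and it acts on symbols as a derivation. The operator in the statement is a matrix coefficient of $\delta$. It sends $T_{W'}$ to a matrix with symbol $-Z(a)g$, and $T_{W'}^*$ to one with the adjoint symbol.

The self-adjoint operators $\gamma(c)$ and $1\otimes c$ commute. By Taylor's formula, $\delta(f(c))=(1\otimes f'(c))\delta(c)+O(\hbar)$ on bounded regions. Finally, $\delta(x)$ is supported in a bounded region, and such regions have bounded $\phi_\hbar$-mass. ∎

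## 4. Quantum real forms

### 4.1. The coideal

Place $L$ in the position given by its Satake diagram. Then $L=KQ$, with $Q=L\cap AN$, is an Iwasawa decomposition. The groups $K$ and $L$ are connected. Let $\theta$ be the Cartan involution.

Let $I\subset U_q(\mathfrak g)$ be Letzter's \*-invariant left coideal subalgebra, with standard parameters [Le, DC]. It is generated by:

- $E_i,F_i$ for black vertices $i$;
- $k_\mu$ for $\theta\mu=\mu$;
- an element $E_i+\tilde F_ik_{\alpha_i}$ for each white vertex $i$, where $\tilde F_i$ is a normalized quantum root vector of negative weight $\theta\alpha_i$.

After replacing $k_\mu$ by $(k_\mu-1)/\hbar$, the generators act analytically in $\hbar$. At $\hbar=0$ they generate the enveloping algebra of $\mathfrak k_{\mathbb C}$.

We use Letzter's theorem on invariant vectors:
$$\dim V_\lambda^I=\dim V_\lambda^K\le1.\tag{4.1}$$
It is proved for generic $q$ in [Le, Theorem 3.4]; see also [DNTY, Appendix B]. By semicontinuity, $\dim V_\lambda^I\ge\dim V_\lambda^K$ for every $\hbar$.

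The reverse inequality also holds for every $\hbar$. By induction on height, a lowest weight vector $v_\lambda$, of weight $\beta$, generates $V_\lambda$ under $I$. So an invariant vector is determined by its inner product with $v_\lambda$. If a nonzero one exists, then $\theta\beta=-\beta$. Projecting it onto the $\mathfrak{sl}_2$-string through $v_\lambda$ shows that $(\beta,\alpha_i^\vee)$ is even whenever $\theta\alpha_i=-\alpha_i$. These are the classical conditions for $V_\lambda^K\ne0$.

For spherical $\lambda$, choose an invariant unit vector $\xi_\lambda$, analytic in $\hbar$. The coefficients $u_{\xi_\lambda,\eta}$ span a right coideal \*-subalgebra $\mathcal B=\bigoplus\mathcal B^\lambda$ of $\mathcal O$. Its fibres are $\mathcal B_\hbar$, with $\mathcal B_0=\mathcal O(K\backslash U)$. It is closed under $\{\cdot,\cdot\}$, and
$$\mathfrak q=\{Z(b):b=b^*\in\mathcal B\}.$$
Since $\sum_iu_{\xi_\lambda,e_i}u_{\xi_\lambda,e_i}^*=1$, each $b\in\mathcal B$ is bounded uniformly over all \*-representations, locally uniformly in $\hbar$.

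The product $u_{\xi_\lambda,v_\lambda}u_{\xi_\mu,v_\mu}$ has nonzero counit, so it is a lowest weight vector of $\mathcal B^{\lambda+\mu}$ for every $\hbar$. Hence $\mathcal B^{\lambda+\mu}\subset\mathcal B^\lambda\mathcal B^\mu$. So $\mathcal B$ is generated, over the smooth functions, by a finite \*-invariant sum of spaces $\mathcal B^\lambda$.

Fix a smooth self-adjoint frame $(b_j)$ of this sum that is orthonormal in $L^2(U)$ at $\hbar=0$. Put
$$Z_j=Z(b_j),\qquad w=\sum_j(b_j-\varepsilon(b_j))^2 .$$
The $Z_j$ span $\mathfrak q$. At $\hbar=0$, the function $w$ is right $K$-invariant, and the tensor $\sum db_j\otimes db_j$ is $K$-invariant.

### 4.2. K-types

The $I$-linear maps between two modules are exactly the $I$-invariant vectors for the action
$$y\cdot z=y_{(2)}\,z\,S^{-1}(y_{(1)}).\tag{4.2}$$
By (4.1) they have constant dimension, so they form smooth bundles.

Given $\tau\in\widehat K$, choose a module $W$ and a projection $f_\tau\in\operatorname{End}_KW$ with range $\tau$. A smooth bundle of finite-dimensional C\*-algebras over an interval is trivial, because matrix units lift locally. So $f_\tau$ extends to a smooth family of projections in $\operatorname{End}_IW$. Call its range $V_\tau$, and trivialize it as a Hermitian bundle.

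The spaces $\operatorname{Hom}_I(V_{\tau'},W'\otimes V_\tau)$ are smooth bundles, so their ranks are the classical ones. Thus the $V_\tau$ are irreducible and inequivalent, and every module is a sum of them. We may therefore identify
$$\mathcal I=\bigoplus_\tau\operatorname{End}V_\tau$$
for every $\hbar$ with the convolution algebra of $K$-finite functions on $K$. Let $p_\tau$ be its minimal central projections, and $p_\varepsilon$ the one for the trivial type.

The algebra $\mathcal I$ acts on all modules, so it pairs with $\mathcal O$. Define $x\lhd a\in\mathcal I$ by $\langle a',x\lhd a\rangle=\langle aa',x\rangle$. By the above, the operator $\lhd\,a$ is smooth in $\hbar$ and connects each $K$-type to finitely many others.

For $b\in\mathcal B$, the coideal property gives $\langle ab,x\rangle=\varepsilon(b)\langle a,x\rangle$. Hence the following operator is smooth, including at $\hbar=0$:
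$$\partial_bx=\frac{x\lhd b-\varepsilon(b)x}{i\hbar},\qquad\langle a,\partial_bx\rangle=\langle\{b,a\},x\rangle.\tag{4.3}$$

Relatively invariant traces on $\mathcal I$ were constructed in [DD]. We include a proof because we need the dependence on $\hbar$.

**Lemma 4.1.** *There are smooth functions $d_\tau>0$, with $d_\tau(0)=\dim\tau$, such that $\psi=\sum d_\tau\operatorname{Tr}_\tau$ satisfies $\psi(x\lhd a)=a(\varrho)\psi(x)$.*

*Proof.* We first show that $\kappa_\lambda=\langle\xi_\lambda,\varrho^{-1}\xi_\lambda\rangle$ equals $1$. Put $\vartheta(b)=\kappa_\lambda^{-1}\varrho\rhd b$ on $\mathcal B^\lambda$. By (2.1), $h(bb')=h(b'\vartheta(b))$ on $\mathcal B$, so $\vartheta$ is multiplicative.

Suppose that $\mathcal B^\lambda\mathcal B^\mu$ has a nonzero $\nu$-component at $\hbar=0$. Then $\kappa_\nu=\kappa_\lambda\kappa_\mu$ for small $\hbar$, and hence for all $\hbar$ by analyticity. So for fixed $\hbar$, multiplying each $\lambda$-component by $\log\kappa_\lambda(\hbar)$ defines an invariant derivation of $\mathcal O(K\backslash U)$. Since $(\mathfrak u/\mathfrak k)^K=0$, it vanishes. Thus $p_\varepsilon\varrho^{-1}p_\varepsilon=p_\varepsilon$ in every module.

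The action (4.2) on $\operatorname{End}W$ is unitary for $\langle z',z\rangle=\operatorname{Tr}(\varrho^{-1}z'^*z)$. For $z,z'\in\operatorname{End}_IW$ we obtain
$$\operatorname{Tr}(\varrho^{-1}zz'^*)=\langle z',\varrho^{-1}\cdot z\rangle=\langle z',z\rangle=\operatorname{Tr}(\varrho^{-1}z'^*z).$$
So $\operatorname{Tr}(\varrho^{-1}\cdot)$ is a trace on each $\operatorname{End}_IW$. Put $d_\tau=\operatorname{Tr}(\varrho^{-1}f_\tau)$; this does not depend on the embedding of $V_\tau$.

Let $\zeta\in W\otimes\overline W$ be the standard invariant vector. The two partial traces of $\zeta\zeta^*$ are $\varrho$ on $W$ and $\varrho^{-1}$ on $\overline W$. Decompose $\overline W$ by $I$-linear coisometries $v_m:\overline W\to V_{\tau_m}$. By Frobenius reciprocity, the vectors $d_{\tau_m}^{-1/2}(1\otimes v_m)\zeta$ form an orthonormal basis of the $I$-invariants in $\bigoplus_\tau W\otimes V_\tau$. On that space,
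$$\Delta(p_\varepsilon)=\sum_md_{\tau_m}^{-1}(1\otimes v_m)\,\zeta\zeta^*\,(1\otimes v_m^*).$$
This shows that $\psi(p_\varepsilon\lhd a)=a(\varrho)$ and that $p_\varepsilon\lhd\mathcal O_\hbar=\mathcal I$. Since $a\mapsto a(\varrho)$ is a character, the lemma follows. ∎

### 4.3. The regular representation

The convolution algebra of $L_q$ is the \*-algebra $D_\hbar=\mathcal B_\hbar\mathcal I\cong\mathcal B_\hbar\otimes\mathcal I$, with the equivalent relations [DC, §3]
$$xb=b_{(1)}(x\lhd b_{(2)}),\qquad bx=(x\lhd S^{-1}b_{(2)})\,b_{(1)}.\tag{4.4}$$
A *representation of $L_q$* is a nondegenerate \*-representation of $D_\hbar$. The trivial one is $\varepsilon\otimes\varepsilon$. The regular one is the GNS representation of $\varphi(bx)=h(b)\psi(x)$, and it defines $C_r^*(L_q)$. At $\hbar=0$ this completion is $C(K\backslash U)\rtimes K$.

By (4.4) and Lemma 4.1,
$$\varphi\big((xb)^*x'b'\big)=\psi(x^*x')\,h\big(b^*(\varrho\rhd b')\big).$$
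So $xb\mapsto x\otimes(\varrho^{1/2}\rhd b)$ identifies the GNS space with $L^2(\mathcal I,\psi)\otimes L^2(\mathcal B_\hbar,h)$. The regular representation becomes
$$\Phi(x)=x\otimes1,\qquad\Phi(b)=\Theta(b_{(2)})\otimes b_{(1)},\qquad\Theta(a)x=a_{(1)}(\varrho^{1/2})\;x\lhd S^{-1}a_{(2)}.\tag{4.5}$$
Lemma 4.1 also gives
$$(\psi\otimes\mathrm{id})\circ\Phi(b)=(\varrho^{-1/2}\rhd b)\circ(\psi\otimes\mathrm{id}).\tag{4.6}$$
Rescaling the blocks by $(d_\tau/\dim\tau)^{1/2}$ identifies $L^2(\mathcal I,\psi)$ with $L^2(K)$. Each $\Phi(bx)$ is then a finite matrix over $\mathcal B$.

## 5. Limits of representations

From now on $\hbar=st$. Let $\mathfrak l_t$ be $\mathfrak k\oplus\mathfrak q$, with the given bracket on $\mathfrak k$ and with
$$[Y,Z]_t=[Y,Z]_{\mathfrak q}+t[Y,Z]_{\mathfrak k},\qquad[Z,Z']_t=t[Z,Z']\qquad(Y\in\mathfrak k;\ Z,Z'\in\mathfrak q).$$
Let $L_t=KQ_t$ be the corresponding group. For $t>0$, the map $Y+Z\mapsto Y+tZ$ identifies it with $L$. For $t=0$ it is $K\ltimes\mathfrak l/\mathfrak k$.

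### 5.1. Uniform elliptic estimates

For $s>0$ and $b\in\mathcal B$ put
$$X(b)=\frac{b-\varepsilon(b)}{is}.$$
Direct computation gives, for $b,b'\in\mathcal B$ and $x\in\mathcal I$,
$$X(bb')=bX(b')+\varepsilon(b')X(b),\quad[X(b),b']=t\{b,b'\},\quad[X(b),X(b')]=tX(\{b,b'\}),\tag{5.1}$$
$$xX(b)=X(b_{(1)})(x\lhd b_{(2)})+t\,\partial_bx.\tag{5.2}$$

Put $X_j=X(b_j)$, and write $X_J=X_{j_1}\cdots X_{j_m}$ for a multi-index $J$ of length $m$. Put
$$\square=-\sum X_j^2=w/s^2,\qquad\Lambda=(1+\square)^{1/2}.$$

Let $\mathcal E_m$ be the span of the $bX_J$ with $b\in\mathcal B$ and $|J|\le m$. As coefficients we allow functions of $(s,t)$ that are continuous up to $s=0$. Since the $b_j$ generate $\mathcal B$, (5.1) shows the following:

- every $X(b)$ lies in $\sum_j\mathcal BX_j$;
- $\mathcal E_m^*=\mathcal E_m$, and $\mathcal E_{m+n}$ is spanned by $\mathcal E_m\mathcal E_n$;
- reordering $X_J$ changes it by an element of $\mathcal E_{|J|-1}$.

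By (5.2) and its adjoint, $\mathcal E_m\mathcal I$ and $\mathcal I\mathcal E_m$ have the same span, which we call $\mathcal D_m$. We also note that for $b\in\mathcal B$,
$$b|_{\hbar=0}=0\ \text{ and }\ \varepsilon(b)=O(\hbar^2)\quad\Longrightarrow\quad\frac b{s^2}=itX(b/\hbar)+t^2\frac{\varepsilon(b)}{\hbar^2}\in\mathcal E_1.\tag{5.3}$$

Let $Y_j\in\mathfrak k$ be the skew-adjoint part of $Z_j$. Define
$$\Omega_\tau=\sum_j\big(X_jp_\tau-t\,\tau(Y_j)\big)^*\big(X_jp_\tau-t\,\tau(Y_j)\big)\in p_\tau D_\hbar p_\tau .$$
Its classical counterpart is $\Omega=-\sum(Z_j-tY_j)^2$, in the enveloping algebra of $\mathfrak l_t$. This commutes with $K$, because $\sum db_j\otimes db_j$ is invariant.

**Lemma 5.1.** *The following estimates hold with constants independent of $s\in(0,1]$, of $t$, and of the representation.*

1. *If $d\in\mathcal E_m$ or $d\in\mathcal D_m$, then $\|d\xi\|\le C_d\|\Lambda^m\xi\|$. For $\mathcal E_m$, a representation of $\mathcal B_\hbar$ suffices.*
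2. *For $x\in\mathcal I$ we have $[\square,x]\in\mathcal D_1$. For $\xi=p_\tau\xi$, the norms $\|(1+\Omega_\tau)^k\xi\|$ and $\|\Lambda^{2k}\xi\|$ are equivalent.*

*Proof.* (1) Let $N_m^2=\sum_{|J|\le m}\|X_J\xi\|^2$. Clearly $\|d\xi\|\le CN_m$. The difference $\sum_{|J|\le m}X_J^*X_J-\Lambda^{2m}$ lies in $\mathcal E_{2m-1}$, which is spanned by $\mathcal E_{m-1}^*\mathcal E_m$. Hence
$$N_m^2\le\|\Lambda^m\xi\|^2+CN_mN_{m-1}.$$
Induction on $m$ gives $N_m\le C\|\Lambda^m\xi\|$.

(2) The commutator $[x,w]\in\mathcal B\otimes\mathcal I$ vanishes at $\hbar=0$, by invariance of $w$. Applying $\varepsilon\otimes\mathrm{id}$ to it gives $x\lhd w$, which is $O(\hbar^2)$ by (4.3). By (5.3), $[x,\square]\in\mathcal D_1$.

It follows that $(1+\Omega_\tau)^kp_\tau-\Lambda^{2k}p_\tau\in\mathcal D_{2k-1}$. Now use (1) and the inequality $\|\Lambda^{2k-1}\xi\|\le\epsilon\|\Lambda^{2k}\xi\|+C_\epsilon\|\xi\|$. ∎

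### 5.2. The sections

A *Laplacian* of a connected Lie group $\Gamma$ is minus the sum of the squares of a basis, or equivalently of a spanning set, of its Lie algebra. We use the following classical facts.

- **Nelson's theorem** [Ne, Theorem 5]. Suppose that a Lie algebra acts by skew-symmetric operators on a pre-Hilbert space, and that a Laplacian is essentially self-adjoint. Then the closures of these operators are the generators of a unique unitary representation of the simply connected group.
- In a unitary representation, the graph norms of the powers of a Laplacian define the space of smooth vectors and its topology. The heat kernel and all its invariant derivatives are integrable [Ne, Ro].

**Lemma 5.2.** *Let $\square_\Gamma$ be a Laplacian. For $d$ in the enveloping algebra and $f\in C_c(\mathbb R)$, the operators $d\,f(\square_\Gamma)$ belong to $C^*(\Gamma)$, and they generate it.*

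*Proof.* The operators $d\,e^{-z\square_\Gamma}$, $z>0$, come from $L^1(\Gamma)$. Membership follows by functional calculus.

Suppose that a unitary commutes with all $d\,f(\square_\Gamma)$ in some representation. Then it commutes with each generator on the span of the ranges of the $f(\square_\Gamma)$. This span is a core, so the unitary commutes with $\Gamma$. The subalgebra is therefore weakly dense in $C^*(\Gamma)^{**}$, and it equals $C^*(\Gamma)$ by Hahn–Banach. ∎

For $f\in C_c(\mathbb R)$ and $x\in\operatorname{End}V_\tau$, we consider two kinds of sections:
$$X_J\,f(\square)\quad(s>0),\qquad Z_J\,f\big(-\textstyle\sum Z_j^2\big)\in C^*(Q_t)\quad(s=0);\tag{5.4}$$
$$X_J\,x\,f(\Omega_\tau)\quad(s>0),\qquad Z_J\,x\,f(\Omega)\in C^*(L_t)\quad(s=0).\tag{5.5}$$

On each $K$-type, $\Omega$ differs by a constant from the Laplacian $\Omega+\Omega_K$, where $\Omega_K$ is a Casimir element of $K$. A compactly supported function of this Laplacian involves only finitely many $K$-types. So by Lemma 5.2 and the Poincaré–Birkhoff–Witt theorem, the values at $s=0$ generate $C^*(Q_t)$ and $C^*(L_t)$, respectively.

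### 5.3. Ultraproducts

Let $(s_n,t_n)\to(0,t)$ with $s_n>0$, and put $\hbar_n=s_nt_n$.

Given unital \*-representations $\sigma_n$ of $\mathcal B_{\hbar_n}$, let $M_\sigma$ be the space of classes $[\xi_n]$ in the Hilbert space ultraproduct for which
$$\sup_n\|\Lambda^m\xi_n\|<\infty\quad\text{for all }m.$$
Given representations $\pi_n$ of $D_{\hbar_n}$, define $M_\pi$ in the same way, requiring also that the $\xi_n$ involve a fixed finite set of $K$-types.

**Proposition 5.3.**

1. *The closure of $M_\sigma$ carries a unitary representation $\sigma_\omega$ of $Q_t$, in which $Z(b)$ acts as the closure of $X(b)|_{M_\sigma}$. For each section $a$ as in (5.4), $[\sigma_n(a)]=\sigma_\omega(a_{0,t})\oplus0$.*
2. *If $\xi_n$ and all $X_j\xi_n$ are bounded, then $[\xi_n]$ lies in $\overline{M_\sigma}$ and in the domain of each $Z(b)$. Moreover, $Z(b)[\xi_n]$ is the projection of $[X(b)\xi_n]$ onto $\overline{M_\sigma}$.*
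3. *The closure of $M_\pi$ carries a unitary representation $\pi_\omega$ of $L_t$, in which $K$ acts through $\mathcal I$ and $Z(b)$ acts as the closure of $X(b)|_{M_\pi}$. For each section $a$ as in (5.5), $[\pi_n(a)]=\pi_\omega(a_{0,t})\oplus0$.*

*Proof.* (1) By Lemma 5.1, every $d\in\mathcal E_m$ acts on $M_\sigma$. The action is well defined on classes because $\|d\xi_n\|^2\le\|d^*d\xi_n\|\,\|\xi_n\|$. Since $b-\varepsilon(b)=isX(b)$, each $b\in\mathcal B$ acts by the scalar $\varepsilon(b)|_{\hbar=0}$.

If $db=0$, then $b$ is a sum of a scalar, a multiple of $\hbar$, and products of two elements of $\mathcal B\cap\ker\varepsilon$. By (5.1), $X(b)$ then acts as zero. So $Z(b)\mapsto X(b)$ is well defined. By (5.1) and Lemma 2.1, it is a skew-symmetric representation of $\mathfrak q_t$.

The contraction $[\Lambda^{-2}]$ preserves $M_\sigma$ and inverts $1-\sum Z_j^2$ there. So this Laplacian is essentially self-adjoint, and Nelson's theorem gives $\sigma_\omega$.

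By functional calculus, $[f(\square)]$ equals $f(-\sum Z_j^2)$ on $\overline{M_\sigma}$. Both $[f(\square)]$ and its adjoint have range in $M_\sigma$, so it vanishes on the orthogonal complement. Multiplying by $X_J$ gives the formula.

(2) Spectral cutoffs of $\square$ approximate the $\xi_n$ uniformly, so $[\xi_n]\in\overline{M_\sigma}$. For $\eta\in M_\sigma$ we have $\langle Z(b)\eta,[\xi_n]\rangle=-\langle\eta,[X(b)\xi_n]\rangle$. The assertion follows because $Z(b)$ is essentially skew-adjoint on $M_\sigma$.

(3) By Lemma 5.1, $\mathcal I$ and the $\mathcal E_m$ preserve $M_\pi$. So $K$ acts on it, and $\mathfrak q_t$ acts as in (1).

The operators $\lhd\,a$ and $\partial_b$ connect each $K$-type to finitely many others. Therefore, on $M_\pi$, relation (5.2) extends to all $x\in\prod\operatorname{End}V_\tau$, and in particular to $x=k\in K$. At $\hbar=0$ we have $k\lhd a=a(k)k$. By (4.3), Lemma 2.1 and left $K$-invariance of $b$,
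$$\partial_bk=\big(\operatorname{Ad}_kZ(b)-Z(k\rhd b)\big)k .$$
The two terms in parentheses lie in $\mathfrak l$ and have the same self-adjoint part. Hence $Z(k\rhd b)=(\operatorname{Ad}_kZ(b))_{\mathfrak q}$, and (5.2) becomes
$$kZk^{-1}=(\operatorname{Ad}_kZ)_{\mathfrak q}+t(\operatorname{Ad}_kZ)_{\mathfrak k}.$$
Thus $M_\pi$ is an $(\mathfrak l_t,K)$-module.

By Lemma 5.1(2), $[(1+\Omega_\tau)^{-1}]$ preserves $p_\tau M_\pi$, and it inverts $1+\Omega$ there. So $\Omega+\Omega_K$ is essentially self-adjoint. The representation given by Nelson's theorem descends to $L_t$, because the action of $\mathfrak k$ integrates to $K$. The formula for sections follows as in (1), since $[f(\Omega_\tau)]$ has range in $M_\pi$ by Lemma 5.1(2). ∎

## 6. Proof of Theorem B

Let $\sigma_n$ be the representation of $\mathcal B_{\hbar_n}$ on $L^2(\mathcal B_{\hbar_n},h)$. Let $\pi_n$ be the regular representation (4.5).

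**Lemma 6.1.** *The representation $\sigma_\omega$ is weakly equivalent to the regular representation of $Q_t$.*

*Proof.* One weak containment holds because $Q_t$ is amenable.

For the other, let $\sigma_n'$ be restrictions of arbitrary representations of $C(U_q)$, where $q=e^{-\hbar_n}$. Since $h$ is faithful, $\|\sigma_n'(a)\|\le\|\sigma_n(a)\|$. By Proposition 5.3(1) and Lemma 5.2, $\sigma_\omega$ weakly contains $\sigma_\omega'$. It remains to find enough representations $\sigma'_\omega$.

*Case $t>0$.* Take $\sigma_n'=\mathrm{reg}$. By (3.3), the map $x_0\mapsto[x_{\hbar_n}]$ embeds $L^2(AN)$ isometrically in the ultraproduct. The functions $f(c_0)P_0$ with $f$ smooth approximate every test function in $C^1$, with uniformly bounded supports. So their span is a core for the generators of left translation.

By Lemma 3.2 and Proposition 5.3(2), $\sigma'_\omega$ contains the restriction to $Q\cong Q_t$ of the regular representation of $AN$. This restriction is a multiple of the regular representation of $Q$.

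*Case $t=0$.* Here $Q_0$ is a vector group, so it suffices to obtain a dense set of characters. Let $x$ be as in Lemma 3.2, with $\|x_0\|_2=1$, and let $\mu_\hbar$ be the vector state of $x_\hbar/\|x_\hbar\|_2$. By that lemma and Cauchy–Schwarz, for all modules $W,W'$,
$$\mu_\hbar(u_W)=1+\hbar\,\pi_W(v)+o(\hbar),\qquad\mu_\hbar(u_{W\otimes W'})=\mu_\hbar(u_W)\otimes\mu_\hbar(u_{W'})+O(\hbar^2).$$
Here $v\in\mathfrak u$ is defined by $da(v)=i\langle x_0,Z(a)x_0\rangle$. The vectors $v$ so obtained are dense in $\mathfrak u$. Indeed, let $x_0$ approximate $e^{iF}\chi$, where $\chi$ is a real bump function concentrated near $e$ and $F$ is real with prescribed differential at $e$.

Let $\nu_n$ be the convolution power of $\mu_{\hbar_n}$ of order $m_n=\lfloor1/t_n\rfloor$. If $t_n=0$, take evaluation at $\exp(s_nv)$ instead. Convolution powers correspond to powers of the contractions $\mu_\hbar(u_W)$. Telescoping gives, for $b=b^*$,
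$$\nu_n(b)=\varepsilon(b)+s_n\,db(v)+o(s_n),\qquad\nu_n(b^2)-\nu_n(b)^2=O(s_n^2t_n)=o(s_n^2).$$
So the GNS vectors $\xi_n$ of the $\nu_n$ satisfy $\|(X(b)+i\,db(v))\xi_n\|\to0$. By Proposition 5.3(2), the limit of the GNS representations contains the character $Z(b)\mapsto-i\,db(v)$. These characters are dense. ∎

**Lemma 6.2.** $\pi_\omega\cong\operatorname{Ind}_{Q_t}^{L_t}\sigma_\omega$.

*Proof.* At $\hbar=0$, the operator $\Phi(b)$ is multiplication by $(k,g)\mapsto b(gk^{-1})$. In particular, $\Theta(b)-\varepsilon(b)=O(\hbar)$ on each $K$-type. So
$$\Phi(X(b))=\Theta(b_{(2)})\otimes X(b_{(1)})+t\,\frac{\Theta(b)-\varepsilon(b)}{i\hbar}\otimes1$$
is, on each $K$-type, a finite matrix over $\mathcal E_1$.

The matrix $\Phi(wp_\tau)-p_\tau\otimes w$ vanishes at $\hbar=0$. Applying $\mathrm{id}\otimes\varepsilon$ gives $\Theta(w)p_\tau$, which is $O(\hbar^2)$ because $\Theta$ is multiplicative. By (5.3), $\Phi(\Omega_\tau)-p_\tau\otimes\square$ is a matrix over $\mathcal E_1$.

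As in Lemma 5.1(2), the norms defined by $(1+\Phi(\Omega_\tau))^k$ and by $1\otimes\Lambda^{2k}$ are then uniformly equivalent on the range of $p_\tau$. Therefore
$$M_\pi=\mathcal I\otimes M_\sigma .$$
This is the space of $K$-finite functions $K\to M_\sigma$, with $K$ acting by left translation.

Evaluation at $e$ is the map $\mathrm{ev}=\psi|_{\hbar=0}\otimes\mathrm{id}$. Since $\varrho^{-1/2}=k_\rho$,
$$\frac{b(\varrho^{-1/2})-\varepsilon(b)}{i\hbar}\to i\,db(\rho)=(\rho,Z(b)_{\mathfrak a})=\tfrac12\operatorname{Tr}\big(\operatorname{ad}Z(b)|_{\mathfrak q}\big).$$
Thus (4.6) gives, for $Z\in\mathfrak q_t$,
$$\mathrm{ev}\circ Z=\big(d\sigma_\omega(Z)+\tfrac12\operatorname{Tr}\operatorname{ad}_{\mathfrak q_t}Z\big)\circ\mathrm{ev}.$$

The same identity holds in the compact picture of the unitarily induced representation. Together with the action of $K$, it determines the action of $\mathfrak l_t$, because $(ZF)(k)=\mathrm{ev}((\operatorname{Ad}_{k^{-1}}Z)\,k^{-1}F)$. So the generators of the two representations agree on $M_\pi$. They are essentially skew-adjoint there, so the representations coincide. ∎

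*Proof of Theorem B.* Let $a$ lie in the \*-algebra generated by the sections (5.5), with values taken in the reduced algebras. For $s>0$, the $X_j$ generate $\mathcal B_\hbar$ and $\Omega_\tau$ is bounded, so these values are dense in the fibre. For $s=0$ they are dense by §5.2. It remains to prove that $\|a_{s,t}\|$ is continuous.

On $\{s>0\}$, the section $\Phi(a)$ is locally a uniform limit of finite matrices over $\mathcal O$ with continuous coefficients. Its norm is continuous by [NT1].

Now let $(s_n,t_n)\to(0,t)$ with $s_n>0$. Induction preserves weak equivalence [BHV, Appendix F]. By Lemmas 6.1 and 6.2, $\pi_\omega$ is therefore weakly equivalent to the regular representation of $L_t$. Proposition 5.3(3) gives
$$\lim_\omega\|a_{s_n,t_n}\|=\|\pi_\omega(a_{0,t})\|=\|a_{0,t}\|_{C_r^*(L_t)}.$$
The sequence and the ultrafilter were arbitrary. So at every point, the norm equals its limit along the dense set $\{s>0\}$. It is therefore continuous everywhere. ∎

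## 7. Proof of Theorem C

Take $t=1$, so that $s=\hbar$. Write $p=p_\varepsilon$; then $\Omega_\varepsilon=p\square p$. In any representation $\mathcal H$, the kernel of $\Omega_\varepsilon$ on $p\mathcal H$ is the space of invariant vectors, because the $b_j$ generate $\mathcal B_\hbar$. It suffices to prove the following uniform gap.

**Claim.** *There are $\kappa,\hbar_0>0$ such that, for $0<\hbar<\hbar_0$, the spectrum of $\Omega_\varepsilon$ misses $(0,\kappa)$ in every representation of $D_\hbar$.*

The required projection is then the spectral projection of $\Omega_\varepsilon$ at $0$ in $pC^*(L_q)p$. We use the method of rescaling almost invariant vectors to a harmonic cocycle, as in Shalom [Sh].

If the claim fails, there are $\hbar_n\to0$, positive numbers $\delta_n\to0$, representations $\pi_n$, and unit vectors $\xi_n=p\xi_n$ whose $\Omega_\varepsilon$-spectral support lies in $[\delta_n^2/2,\,2\delta_n^2]$.

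**Step 1: regularity.** By Lemma 5.1(2), and since $\mathcal Ip=\mathbb Cp$,
$$\Lambda^2X_jp-X_j\Omega_\varepsilon=(X_j+[\square,X_j])p+X_j[\square,p]p=G_jp$$
for some $G_j\in\mathcal E_2$. The trivial representation shows that $\varepsilon(G_j)=0$. Hence $G_j\in\sum_l\mathcal E_1X_l$.

For $\xi=p\xi$ put $A_m(\xi)=\sum_j\|\Lambda^mX_j\xi\|$. For even $m$, Lemma 5.1(1) gives $A_{m+2}(\xi)\le A_m(\Omega_\varepsilon\xi)+CA_{m+1}(\xi)$. By interpolation,
$$A_{m+2}(\xi)\le C\big(A_m(\Omega_\varepsilon\xi)+A_m(\xi)\big).$$
Also $A_0(\xi)\le C\|\Omega_\varepsilon^{1/2}\xi\|$. It follows that $A_m(\xi_n)\le C_m\delta_n$ for all $m$. Since $X(b)p\in\mathcal D_1$ involves finitely many $K$-types,
$$\eta(b)=[\delta_n^{-1}X(b)\xi_n]\in M_\pi .$$

**Step 2: a cocycle.** As in Proposition 5.3(1), $\eta(b)$ depends only on $db$. So $\eta$ is a linear map on $\mathfrak q$, which we extend by zero on $\mathfrak k$. By (5.1),
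$$\eta([Z,Z'])=Z\eta(Z')-Z'\eta(Z)\tag{7.1}$$
for $Z,Z'\in\mathfrak q$.

By (4.3), $(\partial_bx)p=0$. Hence (5.2) gives $xX(b)\xi_n=X(x\rhd b)\xi_n$. Thus $\eta:\mathfrak l/\mathfrak k\to M_\pi$ is $K$-equivariant, and (7.1) holds on all of $\mathfrak l$. Moreover,
$$\sum_j\|\eta(Z_j)\|^2\ge\tfrac12,\qquad p\sum_jZ_j\eta(Z_j)=-[\delta_n^{-1}\Omega_\varepsilon\xi_n]=0.\tag{7.2}$$

**Step 3: contradiction.** The vectors in $M_\pi$ are smooth for $\pi_\omega$. By (7.1), the vector-valued one-form $gZ\mapsto\pi_\omega(g)\eta(Z)$ on $L$ is closed. It vanishes on $K$, which is a deformation retract of $L$. So it has a primitive $\beta$ with $\beta(e)=0$. Equivariance of the form gives
$$\beta(gg')=\beta(g)+\pi_\omega(g)\beta(g').$$

Since $L$ has property (T), Delorme's theorem [BHV, §2.12] gives a vector $v$ with $\beta(g)=\pi_\omega(g)v-v$. This vector is smooth and $K$-fixed, and $\eta(Z)=Zv$. Therefore
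$$\sum_j\|\eta(Z_j)\|^2=\sum_j\langle Z_jv,\eta(Z_j)\rangle=-\Big\langle v,\;p\sum_jZ_j\eta(Z_j)\Big\rangle=0,$$
which contradicts (7.2). ∎
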